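# One-Way Secret-Key Agreement and Private Channel Coding up to the No-Cloning Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-way secret-key agreement from quantum states and private coding over quantum channels when the eavesdropper holds the entire environment but runs in polynomial time. Assuming quantum-secure indistinguishability obfuscation and an injective pseudorandom generator, we show that cloning is the only obstacle. If the receiver's system is a qubit, or the noise is depolarizing, a key can be generated exactly when the state has no symmetric extension. The computational private capacity of such a channel is zero if it is antidegradable, and equals its full classical capacity otherwise. The same dichotomy holds for every finite-dimensional channel if a 50% erasure channel, which is useless by itself, is used a sublinear number of times. With one-way communication, the BB84 and six-state protocols tolerate all error rates below the optimal values $(2-\sqrt2)/4$ and $1/6$, against general attacks.

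## I. Introduction

Suppose that Alice can send signals to Bob but never hears from him, and that they hold no keys. Public-key cryptography is then of no use, and any secrecy must come from noise that affects Bob and an eavesdropper, Eve, differently. For classical noise the optimal rates are known [1, 2], and Sutter, Renes and Renner showed how to reach them efficiently with polar codes [3]. Their paper ends by asking whether efficient schemes can go beyond the basic entropy difference, which in the quantum setting is the coherent information. It also asks how closely the converse bounds can be approached.

The basic converse is the no-cloning bound [4, 5]: nothing can be kept secret if Eve can produce a copy of Bob's system. Known protocols stop well short of it. For the qubit depolarizing channel with error probability $p$, the coherent information vanishes at $p\approx0.189$, whereas cloning becomes possible only at $p=1/4$. For BB84 and the six-state protocol with one-way post-processing, the constructions of [6–8] tolerate error rates of about 12.9% and 14.6%. The corresponding cloning bounds are 14.6% and 16.7% [9, 10].

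In this paper we close these gaps in the model where Eve, like Alice and Bob, is computationally efficient. The results rest on a cryptographic assumption, and they do not determine the thresholds against an unbounded Eve.

Section II defines the tasks and reviews earlier work. Section III gives the key agreement scheme, proves that it reaches the no-cloning bound, and extends it to untrusted sources. Section IV treats private channel coding. Section V states the remaining open problems.

## II. Background and Contributions

### A. Notation and Definitions

A source is a state $\rho_{ABE}$ on finite-dimensional systems held by Alice, Bob and Eve. We say that **Eve can clone Bob** if some channel $\mathcal D:E\to B$ satisfies
$$(\mathrm{id}\otimes\mathcal D)(\rho_{AE})=\rho_{AB}.$$
For pure $\rho_{ABE}$, this holds exactly when $\rho_{AB}$ has a symmetric extension on $B$ [11].

A channel $\mathcal N$ with complementary channel $\mathcal N^c$ is *antidegradable* if $\mathcal N=\mathcal D\circ\mathcal N^c$ for some channel $\mathcal D$. The *Choi source* of $\mathcal N$ is the pure source obtained by sending half of a maximally entangled state through $\mathcal N$ and giving the environment to Eve. The channel is antidegradable exactly when Eve can clone Bob in its Choi source.

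A measurement $\{\Lambda_y\}$ on $B$ is **simulable** if there is a measurement $\{\Lambda'_y\}$ on $E$ with
$$\operatorname{Tr}_B[\Lambda_y\rho_{AB}]=\operatorname{Tr}_E[\Lambda'_y\rho_{AE}]\qquad\text{for all }y.$$

The Bell states in dimension $d$ are $|\Phi_{ab}\rangle=d^{-1/2}\sum_x\zeta^{bx}|x,x+a\rangle$, where $\zeta=e^{2\pi i/d}$. A Bell-diagonal state with weights $p_{ab}$ has the purification $\sum_{a,b}\sqrt{p_{ab}}\,|\Phi_{ab}\rangle|a,b\rangle_E$. If Alice measures it in the computational basis, her outcome $x$ is uniform and Eve holds
$$E_x=\bigoplus_a|u_{a,x}\rangle\langle u_{a,x}|,\qquad |u_{a,x}\rangle=\sum_b\sqrt{p_{ab}}\,\zeta^{bx}|b\rangle.\tag{1}$$
The state is *isotropic* with fidelity $F$ if $p_{00}=F$ and all other weights are equal.

The security parameter is $\lambda$. A quantity is *negligible* if it is $\lambda^{-\omega(1)}$. Two families of states are *indistinguishable*, written $\approx_c$, if every polynomial-size quantum circuit with quantum advice has negligible advantage in telling them apart. Fixed operations on a constant number of systems count as single gates.

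### B. Obfuscation and List Decoding

**Assumption O.** The following exist, with security against the adversaries just described.

1. An *indistinguishability obfuscator* [12]. This is a randomized polynomial-time map $\mathcal O$ on classical circuits that preserves the function computed. It satisfies $\mathcal O(P)\approx_c\mathcal O(P')$ whenever $P$ and $P'$ have the same polynomial size and compute the same function.
2. An injective polynomial-time map $\mathrm{Gen}:\{0,1\}^\lambda\to\{0,1\}^{2\lambda}$ whose value at a uniform input is indistinguishable from uniform.

We also use the following property of Reed–Solomon codes concatenated with Hadamard codes.

**Theorem 1** ([13]). *For every $\eta>0$ there is an efficiently computable $\mathbb F_2$-linear code $\mathrm{Enc}:\mathbb F_2^\lambda\to\mathbb F_2^n$, with $\lambda\le n\le\mathrm{poly}(\lambda)$, that has the following property. A deterministic polynomial-time algorithm lists all messages whose codewords agree with a given word in at least $(1+\eta)n/2$ positions.*

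### C. One-Way Secret-Key Agreement

The parties share $n=\mathrm{poly}(\lambda)$ copies of the source. Alice outputs a key $S_A\in\{0,1\}^\lambda$ and sends one authentic public classical message $C$. Bob then outputs $S_B$. Both run in polynomial time. We require:

- *Reliability:* $\Pr[S_A\ne S_B]$ is negligible.
- *Secrecy:* $(S_A,C,E^n)\approx_c(U,C,E^n)$, where $U$ is an independent uniform string.

Such a key can be stretched to any polynomial length, so the only question is whether a protocol exists.

### D. Private Channel Coding

Alice uses a channel $\mathcal N$ a total of $N$ times, and Eve receives the output of $\mathcal N^c$ from each use. There is no public channel. A rate $R$ is *achievable* if there are polynomial-size encoders and decoders for messages of $\lfloor RN\rfloor$ bits with two properties. Every message is decoded with error negligible in $N$, and Eve's states for any two messages are indistinguishable.

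The supremum of achievable rates is the *computational private capacity* $P_c(\mathcal N)$. It cannot exceed the classical capacity $C(\mathcal N)$.

**Proposition 2** (No-cloning bound). *If Eve can clone Bob, one-way key agreement is impossible. If $\mathcal N$ is antidegradable, then $P_c(\mathcal N)=0$.*

*Proof.* Eve applies $\mathcal D$ to each of her systems and runs Bob's algorithm. This is efficient, and she recovers the key or message as often as Bob does. ∎

### E. Previous Work and Our Contributions

Computational wiretap coding was introduced by Ishai, Korb, Lou and Sahai [14]. Using idealized obfuscation, they showed that a pair of classical channels permits it exactly when Bob's channel is not a degraded version of Eve's. Ishai, Jain, Lou, Sahai and Zhandry [15] proved this for classical binary-input channels from indistinguishability obfuscation and injective generators.

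We follow their template. Alice obfuscates a threshold test, and the security proof replaces that test by an equivalent one based on list decoding. We need a version for larger alphabets and quantum distinguishers, so we give the argument in full.

Two difficulties are specific to quantum sources, and both are resolved here without any assumption.

1. The proof in [15] fixes Eve's observation and writes it into a circuit. A quantum state has no such value. In BB84, for instance, Eve's conditional states are pure, so any classical variable from which they can be prepared determines Alice's bit. Lemma 4 shows that sufficiently noisy preprocessing removes this obstacle. Eve's state can then be prepared from a classical variable that gives *exactly the same* guessing probability.
2. Failing to clone Bob is, on its face, weaker than failing to imitate one of his measurements. Lemma 6 shows that the two are equivalent for a qubit receiver when Eve holds the purification.

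Noisy preprocessing was introduced to key distribution in [6], for a different purpose, and the symmetrization in Section III C also comes from there. Classical models of quantum ensembles appear in Matsumoto's reverse tests [16]. The teleportation game behind Theorem 7(c) is that of the quantum Blackwell theorems [17, 18]. The 50% erasure channel as a quantum form of public communication goes back to [19, 20].

## III. One-Way Secret-Key Agreement Scheme

The scheme has two layers. The inner layer turns each copy of the source into a guessing game in which Bob has an advantage and Eve is effectively classical. The outer layer releases the key to anyone who scores as well as Bob.

A **test** consists of a measurement $\{\Lambda_y\}_{y=1}^q$ on $B$ and Hermitian operators $G_1,\dots,G_q$ on $A$ with $\sum_yG_y=0$. Its scores are
$$g_B=\sum_y\operatorname{Tr}[(G_y\otimes\Lambda_y)\rho_{AB}],\qquad g_E=\max_{\{\Lambda'_y\}}\sum_y\operatorname{Tr}[(G_y\otimes\Lambda'_y)\rho_{AE}].$$

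**Lemma 3.** *If $\{\Lambda_y\}$ is not simulable, then it belongs to a test with $g_B>g_E$.*

*Proof.* As Eve's measurement varies, the tuples $(\operatorname{Tr}_E[\Lambda'_y\rho_{AE}])_y$ form a compact convex set. Bob's tuple lies outside it. A separating hyperplane gives Hermitian operators $G_y$ with $g_B>g_E$. Subtracting their average $\bar G$ from each lowers both scores by $\operatorname{Tr}[\bar G\rho_A]$ and makes their sum zero. ∎

**Lemma 4** (A classical eavesdropper). *Fix a test. For all sufficiently small $\varepsilon>0$, the operators $M_x=(\mathbb 1+\varepsilon G_x)/q$ form a measurement on $A$. Let $X$ be its outcome and let $Y$ be Bob's outcome. Then*
$$\beta:=\Pr[X=Y]=\frac{1+\varepsilon g_B}{q}.$$
*Moreover, there are a variable $Z\in\{\bot,1,\dots,q\}$ and states $\tau_z$ such that the joint state of $X$ and $E$ is*
$$\omega=\sum_{x,z}P(x,z)\,|x\rangle\langle x|\otimes\tau_z.\tag{2}$$
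*Given $Z=z$, the variable $X$ is uniform on the symbols different from $z$, and*
$$\alpha:=\sum_z\max_xP(x,z)=\frac{1+\varepsilon g_E}{q}.$$

*Proof.* The claims about $M_x$ and $\beta$ are immediate. Restrict $E$ to the support of $\rho_E$, and put $\Gamma_x=\operatorname{Tr}_A[G_x\rho_{AE}]$. Then $\sum_x\Gamma_x=0$, and Eve's unnormalized state for outcome $x$ is $(\rho_E+\varepsilon\Gamma_x)/q$.

By semidefinite duality for state discrimination [21], there is a Hermitian $\sigma$ with $\sigma\ge\Gamma_x$ for all $x$ and $\operatorname{Tr}\sigma=g_E$. Define
$$T_z=\varepsilon(\sigma-\Gamma_z)\quad(1\le z\le q),\qquad T_\bot=\rho_E-\varepsilon(q-1)\sigma.$$
Each $T_z$ is positive semidefinite. So is $T_\bot$ for small $\varepsilon$, because $\rho_E$ is invertible. Since $\sum_{z\ne x}\Gamma_z=-\Gamma_x$, we have
$$T_\bot+\sum_{1\le z\le q,\ z\ne x}T_z=\rho_E+\varepsilon\Gamma_x.$$
Thus (2) holds with $\tau_z=T_z/\operatorname{Tr}T_z$ and $P(x,z)=\mathbf 1[z\ne x]\operatorname{Tr}T_z/q$, omitting any $z$ with $T_z=0$. Finally,
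$$q\alpha=\operatorname{Tr}T_\bot+\sum_{z=1}^q\operatorname{Tr}T_z=1-\varepsilon(q-1)g_E+\varepsilon qg_E=1+\varepsilon g_E.\qquad∎$$

Now fix a test with $g_B>g_E$ and an $\varepsilon$ as in Lemma 4. Put
$$\delta=\frac{\beta-\alpha}{4},\qquad t=\alpha+3\delta.$$
Choose an integer $r$ with $2^{-r}\le\delta$. Let $n$ be the length of the code in Theorem 1 for $\eta=\delta2^{-r}$. This code is used only in the proof. All circuits below are padded to a common polynomial size.

---

**Protocol 1: One-way secret-key agreement**

1. Alice measures $\{M_x\}$ on each of $n$ copies and obtains $x^n$. She chooses her key $S\in\{0,1\}^\lambda$ uniformly.
2. Let $P_{x^n,S}$ be the circuit that outputs $S$ on input $y^n$ if $y_i=x_i$ for at least $tn$ indices $i$, and outputs $\bot$ otherwise. Alice sends $C=\mathcal O(P_{x^n,S})$.
3. Bob measures $\{\Lambda_y\}$ on each copy and evaluates $C$ on his outcomes.

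---

### A. Reliability, Secrecy, and Efficiency

**Theorem 5.** *Under Assumption O, Protocol 1 runs in polynomial time, has error probability at most $e^{-2\delta^2n}$, and is secret.*

*Secrecy also holds if the state $\omega^{\otimes n}$ of $X^n$ and Eve is replaced by*
$$\nu^{-1}(\mathrm{id}\otimes\mathcal F)(\omega^{\otimes n}),\tag{3}$$
*provided that (3) has trace at most one and $\nu\ge e^{-\delta^2n}$. Here $\mathcal F$ is any completely positive, trace-nonincreasing map with polynomially many output qubits. It need not be efficient.*

*Proof.* Efficiency is clear. Reliability follows from Hoeffding's inequality, since $\beta=t+\delta$. We prove secrecy for (3), which includes the original case.

*Step 1: fixing Eve's state.* By (2), the state (3) is a mixture over strings $z^n$, with weights at most $P(z^n)/\nu$. Given $z^n$, Eve holds a fixed state. The $X_i$ are then independent, and $X_i$ is uniform on a known set of $m_i\in\{q-1,q\}$ symbols.

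Under $P$, the variables $1/m_i$ are independent with mean $\alpha$. By Hoeffding's inequality, the strings that violate
$$\sum_i\frac1{m_i}\le(\alpha+\delta)n\tag{4}$$
have total weight at most $e^{-2\delta^2n}/\nu\le e^{-\delta^2n}$. It therefore suffices to treat the worst $z^n$ satisfying (4), for each $\lambda$. Eve's state is now quantum advice.

*Step 2: resampling $X^n$.* Identify $\{0,1\}^\lambda$ with the field $\mathbb F_{2^\lambda}$, and choose $b_1,\dots,b_r$ in it that are linearly independent over $\mathbb F_2$. For $k\in\mathbb F_{2^\lambda}$, put
$$c_i(k)=\big(\mathrm{Enc}(b_1k)_i,\dots,\mathrm{Enc}(b_rk)_i\big)\in\mathbb F_2^r.$$
For nonzero $\chi\in\mathbb F_2^r$, the element $b_\chi=\sum_l\chi_lb_l$ is nonzero. By linearity,
$$\chi\cdot c_i(k)=\mathrm{Enc}(b_\chi k)_i.\tag{5}$$

Label the possible values of $X_i$ by $\mathbb Z_{m_i}$. Choose $u_i\in\mathbb Z_{m_i}$ uniformly and independently. Reading $j\in\mathbb F_2^r$ as a binary integer, let $f_i(j)$ be the symbol with label $j+u_i \bmod m_i$. Choose $k$ uniformly and set
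$$x_i(k)=f_i(c_i(k)).$$
This string has exactly the conditional distribution of $X^n$ given $z^n$. The seed $k$ is independent of $u^n$.

*Step 3: every accepted input reveals $k$.* Let $y^n$ be any string that agrees with $x^n(k)$ in at least $tn$ places. Put $h_i(j)=\mathbf 1[f_i(j)=y_i]$, and expand
$$h_i(j)=\sum_\chi\hat h_i(\chi)(-1)^{\chi\cdot j}.$$
Each symbol has at most $2^r/m_i+1$ preimages under $f_i$, so $\hat h_i(0)\le1/m_i+\delta$. With (4), this gives
$$\sum_{\chi\ne0}\sum_i\hat h_i(\chi)(-1)^{\chi\cdot c_i(k)}\ge tn-(\alpha+2\delta)n=\delta n.$$
By (5), some $\chi\ne0$ therefore satisfies
$$\sum_i\hat h_i(\chi)(-1)^{\mathrm{Enc}(b_\chi k)_i}\ge\eta n.\tag{6}$$

The Fourier coefficients are multiples of $2^{-r}$ in $[-1,1]$. For $\theta\in2^{-r}\mathbb Z\cap[-1,1)$, define a word $v^{\chi,\theta}\in\mathbb F_2^n$ whose $i$th bit is $0$ if $\hat h_i(\chi)>\theta$, and $1$ otherwise. The average of $(-1)^{v_i^{\chi,\theta}}$ over $\theta$ equals $\hat h_i(\chi)$. By (6), some $v^{\chi,\theta}$ agrees with $\mathrm{Enc}(b_\chi k)$ in at least $(1+\eta)n/2$ places.

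Apply Theorem 1 to each of the constantly many words $v^{\chi,\theta}$, and divide the results by $b_\chi$. This computes a list containing $k$, in polynomial time, from $y^n$, $z^n$ and $u^n$ alone.

*Step 4: removing the key.* For $w\in\{0,1\}^{2\lambda}$, define a circuit $P'_{w,S}$ with $z^n$ and $u^n$ built in. On input $y^n$ it computes the list of Step 3. It outputs $S$ if some listed $k'$ has $\mathrm{Gen}(k')=w$ and $x^n(k')$ agrees with $y^n$ in at least $tn$ places. Otherwise it outputs $\bot$.

Let $P_\bot$ be the circuit that always outputs $\bot$, and let $w$ be uniform. Jointly with $S$ and Eve's state,
$$\mathcal O(P_{x^n(k),S})\ \approx_c\ \mathcal O(P'_{\mathrm{Gen}(k),S})\ \approx_c\ \mathcal O(P'_{w,S})\ \approx_c\ \mathcal O(P_\bot).$$
The three relations hold for the following reasons.

- The first two circuits compute the same function, by Step 3 and the injectivity of $\mathrm{Gen}$.
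- The circuit $P'_{\mathrm{Gen}(k),S}$ depends on $k$ only through $\mathrm{Gen}(k)$, which is pseudorandom.
- With probability at least $1-2^{-\lambda}$, the string $w$ is outside the image of $\mathrm{Gen}$. Then $P'_{w,S}$ always outputs $\bot$.

The same chain holds jointly with an independent $U$ in place of $S$. At its last step, the pairs $(S,\mathcal O(P_\bot))$ and $(U,\mathcal O(P_\bot))$ are identically distributed. This proves secrecy. ∎

### B. Reaching the No-Cloning Bound

**Lemma 6** (One basis suffices). *Let $\rho_{ABE}$ be pure, with $\dim B=2$. If Bob's measurement in one orthonormal basis is simulable, then Eve can clone Bob.*

*Proof.* Let $\{\Lambda'_0,\Lambda'_1\}$ simulate the basis $\{|0\rangle,|1\rangle\}$. Eve applies the isometry $\sum_y|y\rangle_{B'}\otimes\sqrt{\Lambda'_y}$. The global state becomes
$$\sum_{b,y}|b\rangle_B|y\rangle_{B'}|v_{by}\rangle_{AE}.$$
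Put $V_{by}=\operatorname{Tr}_E|v_{by}\rangle\langle v_{by}|$. Simulation of the outcome $0$ says that $V_{00}+V_{01}=V_{00}+V_{10}$. Hence $v_{01}$ and $v_{10}$ purify the same operator on $A$, and there is a unitary $U$ on $E$ with $Uv_{01}=v_{10}$.

Eve applies $U$ controlled on $B'=1$. The state is now
$$|00\rangle v_{00}+(|01\rangle+|10\rangle)v_{10}+|11\rangle Uv_{11},$$
which is invariant under exchanging $B$ and $B'$. Her operations have not changed $\rho_{AB}$, so $\rho_{AB'}=\rho_{AB}$. ∎

The *50% erasure channel* delivers its input to Bob or to Eve, with probability $1/2$ each, and gives the other party an erasure flag. It is antidegradable.

**Theorem 7.** *Suppose that Assumption O holds, and let $\rho_{ABE}$ be pure. In each of the following cases, one-way key agreement is possible if and only if $\rho_{AB}$ has no symmetric extension.*

*(a) Bob's system is a qubit, and Alice's system has any finite dimension.*

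*(b) The state $\rho_{AB}$ is isotropic, in any dimension.*

*(c) The state is arbitrary, and Alice may also use a 50% erasure channel of dimension $\dim B$.*

*Proof.* Necessity is Proposition 2. In case (c), note that Eve can also clone Bob's output of the erasure channel. For sufficiency, Lemma 3 and Theorem 5 show that it is enough to find a non-simulable measurement, or a test with $g_B>g_E$.

(a) This follows from Lemma 6.

(b) An isotropic state with $F\le(d+1)/(2d)$ is symmetrically extendible [5, 22]. So suppose that $F>(d+1)/(2d)$, and let $p_1=(1-F)/(d^2-1)$.

If both parties measure in the computational basis, Bob obtains Alice's outcome with probability $F+(d-1)p_1$. By (1) and the Cauchy–Schwarz inequality, for every $x$,
$$E_x\le\bigoplus_a\Big(\sum_b\sqrt{p_{ab}}\Big)\operatorname{diag}\big(\sqrt{p_{ab}}\big)_b.$$
Eve therefore guesses $x$ with probability at most $d^{-1}\sum_a(\sum_b\sqrt{p_{ab}})^2$. Bob's probability exceeds this bound by
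$$\frac{d-1}{d}\Big[\big(\sqrt F-\sqrt{p_1}\big)^2-d^2p_1\Big].$$
This is positive, because $F>(d+1)/(2d)$ is equivalent to $\sqrt F>(d+1)\sqrt{p_1}$. Hence Bob's measurement is not simulable.

(c) Let $d=\dim B$. The states $(\mathrm{id}\otimes\mathcal D)(\rho_{AE})$ form a compact convex set that excludes $\rho_{AB}$. So some Hermitian $W$ satisfies
$$\operatorname{Tr}[W\rho_{AB}]>\max_{\mathcal D}\operatorname{Tr}[W(\mathrm{id}\otimes\mathcal D)(\rho_{AE})].\tag{7}$$
Subtracting $(\operatorname{Tr}_BW)\otimes\mathbb 1/d$ from $W$ changes both sides equally. We may thus assume that $\operatorname{Tr}_BW=0$.

With each copy of the source, Alice prepares a maximally entangled state on $A'R$ of local dimension $d$ and sends $R$ through the erasure channel. If Bob receives $R$, he performs a Bell measurement on $BR$, with outcome $j$. This teleports $B$ into $A'$ up to a Weyl operator $U_j$. If he does not receive $R$, he outputs an arbitrary $j$.

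Regard $W$ as an operator on $AA'$, and put $G_j=U_jWU_j^\dagger$. Then $\operatorname{Tr}_{A'}G_j=0$ and $\sum_jG_j=0$.

A party who lacks $R$ scores zero, since $A'$ is then maximally mixed and uncorrelated with $A$ and with that party's system. Hence $g_B$ is half the left side of (7). When Eve has $R$, any measurement of hers on $ER$, followed by $U_j^\dagger$ on $A'$, defines a channel from $E$ to $A'$. Hence $g_E$ is at most half the right side of (7). ∎

For two qubits, the extendibility criterion of [23] makes part (a) explicit. A key can be generated exactly when
$$\operatorname{Tr}\rho_B^2<\operatorname{Tr}\rho_{AB}^2-4\sqrt{\det\rho_{AB}}.$$

### C. Untrusted Sources

In quantum key distribution, Eve may prepare an arbitrary joint state of all the pairs. We allow her unlimited computation until Alice's message is sent. After that she is a polynomial-size circuit.

Fix an expected error rate $Q$ and a tolerance $\gamma$. Let $\mathcal T=\{\sigma_x,\sigma_z\}$ for BB84, and $\mathcal T=\{\sigma_x,\sigma_y,\sigma_z\}$ for the six-state protocol. The *reference source* is the purified Bell-diagonal state with weights $p=(p_{00},p_{01},p_{10},p_{11})$ given by
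$$p=\big((1-Q)^2,\ Q(1-Q),\ Q(1-Q),\ Q^2\big)\quad\text{for BB84},$$
$$p=\big(1-\tfrac{3Q}2,\ \tfrac Q2,\ \tfrac Q2,\ \tfrac Q2\big)\quad\text{for the six-state protocol}.$$

We use the test in which Bob measures $\sigma_z$ and $G_0=-G_1=\sigma_z$. Alice's measurement then amounts to measuring $\sigma_z$ and flipping the result with probability $(1-\varepsilon)/2$. By (1),
$$g_B=1-2Q,\qquad g_E=\tfrac12\|E_0-E_1\|_1=2\sqrt{p_{00}p_{01}}+2\sqrt{p_{10}p_{11}}.$$
For BB84, $g_E=2\sqrt{Q(1-Q)}$. For the six-state protocol, $g_E=Q+\sqrt{Q(2-3Q)}$. For $Q\le1/2$, we therefore have $g_B>g_E$ exactly when $Q<Q^*$, where
$$Q^*=\frac{2-\sqrt2}{4}\quad\text{for BB84},\qquad Q^*=\frac16\quad\text{for the six-state protocol}.$$

---

**Protocol 2: One-way key distribution**

1. Alice and Bob receive $(|\mathcal T|+1)n$ qubit pairs. Alice permutes her qubits at random and applies an independent random Pauli operator to each.
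2. She measures one block of $n$ qubits in each basis of $\mathcal T$. On the remaining block she runs Protocol 1, with the parameters of the reference source.
3. She sends the permutation, the Pauli operators, the test outcomes and $C$ in one message.
4. Bob applies the same permutation and Pauli operators, and measures the test blocks. He inverts his outcomes for $\sigma_y$. He aborts unless every error frequency is within $\gamma$ of $Q$. Otherwise he completes Protocol 1.

---

**Theorem 8.** *Suppose that Assumption O holds and that $0<Q<Q^*$. For sufficiently small $\gamma$, Protocol 2 has the following properties.*

1. *If the pairs are independent and have error rate $Q$ in each tested basis, Bob aborts with negligible probability.*
2. *For every initial state, the probability that Bob accepts without obtaining Alice's key is negligible.*
3. *For every initial state, the key is secret on the subnormalized state in which Bob accepts.*

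*For $Q^*\le Q\le1/2$, no one-way protocol has these three properties.*

*Proof.* The first property is Hoeffding's inequality. For $Q^*\le Q\le1/2$, the reference source is symmetrically extendible [9, 10, 23], so the last claim follows from Proposition 2.

Now take an arbitrary initial state. The random Pauli operators make the pairs Bell-diagonal, and the permutation makes the distribution of their labels exchangeable. Whether a test pair shows an error depends only on its label.

On acceptance, the key block is therefore Bell-diagonal. Its labels have a permutation-invariant, subnormalized distribution $P'(a,b)$, with $a,b\in\{0,1\}^n$. Everything Eve holds, apart from $C$, can be obtained by applying a channel to the purifying system of this state.

We apply Hoeffding's inequality for sampling without replacement. Except with probability $e^{-\Omega(\gamma^2n)}$, the key block and the corresponding test block have error frequencies within $\gamma$ of each other, for each basis in $\mathcal T$. Delete from $P'$ all labels for which one of these frequencies differs from $Q$ by more than $2\gamma$. This changes the purification by an exponentially small amount and preserves permutation invariance.

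For each remaining label, the expected fraction of agreements between $X^n$ and $Y^n$ is at least $\beta-2\varepsilon\gamma$. For $\gamma\le\delta/4$ this is at least $t+\delta/2$. Hoeffding's inequality gives the second property.

For secrecy, we bring the state into the form (3).

*Six-state protocol.* The three error frequencies determine the type of $(a,b)$, which is therefore within $O(\gamma)$ of $p$. By permutation invariance, $P'(a,b)$ is at most the reciprocal of the size of its type class. Hence
$$P'(a,b)\le(n+1)^4e^{nD(\mathrm{type}\|p)}\,p^{\otimes n}(a,b),$$
where $D$ is the relative entropy in nats. Since $p$ has full support, $D$ tends to zero with $\gamma$. For small $\gamma$ and large $n$, we obtain $\nu P'\le p^{\otimes n}$ with $\nu=e^{-\delta^2n}$.

The diagonal operator with entries $\sqrt{\nu P'(a,b)/p^{\otimes n}(a,b)}$ is then a contraction on Eve's system. It maps $n$ copies of the reference source to $\sqrt\nu$ times the purification of $P'$.

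*BB84.* Let $\pi$ be the Bernoulli($Q$) distribution. The same type argument, applied to the marginal on $b$, gives $\nu P'(b)\le\pi^{\otimes n}(b)$.

Only Alice's outcomes $x$ of $\sigma_z$ and Eve's state matter for secrecy. By (1), if Eve discards her register $a$ in the reference source, she holds
$$\sum_b\sqrt{\pi^{\otimes n}(b)}\,(-1)^{b\cdot x}|b\rangle.$$
Consider the Kraus operators
$$K_a=|a\rangle\otimes\sum_b\sqrt{\nu P'(a,b)/\pi^{\otimes n}(b)}\;|b\rangle\langle b|.$$
They satisfy $\sum_aK_a^\dagger K_a\le\mathbb 1$. For every $x$, they map this vector to $\nu$ times Eve's state (1) for the distribution $P'$.

In both cases, compose this map with the channel that produces Eve's actual system. The result has the form (3), and Theorem 5 applies. ∎

## IV. Private Channel Coding Scheme

For channel coding, Alice spends a vanishing fraction of the channel uses on Protocol 1. She encrypts her message with the resulting key and sends it with an ordinary code.

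---

**Protocol 3: Private channel coding**

1. Set $\lambda=\lceil N^\xi\rceil$ for a small constant $\xi>0$. Alice creates copies of the Choi source and runs Protocol 1 on them.
2. She sends each bit of $C$ through $\mathcal N$, repeated $\lambda$ times. For this she uses two fixed inputs whose outputs at Bob differ.
3. She stretches $S$ with a pseudorandom generator and adds the result to her message. She transmits the sum with a code of rate $R<C(\mathcal N)$.
4. Bob recovers $C$, then $S$, then the message.

---

### A. Rate, Reliability, Secrecy, and Efficiency

**Theorem 9.** *Suppose that Assumption O holds. If some measurement on finitely many copies of the Choi source of $\mathcal N$ is not simulable, then $P_c(\mathcal N)=C(\mathcal N)$. Every smaller rate is achieved with $O(N\log N)$ operations and one call to a pseudorandom generator.*

*Proof.* Regard the finitely many copies as a single source, and apply Lemma 3 and Theorem 5. The channel $\mathcal N$ is not constant, since otherwise every measurement would be simulable. So the two inputs in Step 2 exist, and Bob recovers $C$ with negligible error.

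Steps 1 and 2 take $\mathrm{poly}(\lambda)$ channel uses and operations. This is $o(N)$ when $\xi$ is small. A function negligible in $\lambda$ is also negligible in $N$.

Fix $R<C(\mathcal N)$. By the definition of capacity, there are a constant $\ell$, finitely many inputs to $\mathcal N^{\otimes\ell}$, and a measurement that together form a classical channel of capacity greater than $\ell R$. On this channel, use polar codes [24, 25] in blocks whose length is a power of two of order $\sqrt N$. They reach every rate below its capacity, with negligible average error and $O(N\log N)$ operations in total.

For each fixed message, the encrypted string is pseudorandom. Its decoding error is therefore within a negligible amount of the average error.

For secrecy, note that Eve's outputs in Steps 2 and 3 can be prepared efficiently from $C$ and the encrypted string. By Theorem 5 we may replace $S$, in Step 3, by an independent uniform key. We may then replace the generator's output by a uniform string. Eve's state is now independent of the message. ∎

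### B. Achieving the Classical Capacity

**Corollary 10.** *Suppose that Assumption O holds. If $\mathcal N$ has a qubit output, or is a depolarizing channel of any dimension, then*
$$P_c(\mathcal N)=\begin{cases}0&\text{if }\mathcal N\text{ is antidegradable},\\ C(\mathcal N)&\text{otherwise.}\end{cases}$$
*For an arbitrary finite-dimensional channel that is not antidegradable, every rate below $C(\mathcal N)$ is achievable with $o(N)$ additional uses of a 50% erasure channel. For an antidegradable channel, no number of such uses gives any privacy.*

*Proof.* Combine Proposition 2 and Theorem 9 with the tests constructed in the proof of Theorem 7. The erasure channel is needed only in Step 1 of Protocol 3. ∎

For the qubit depolarizing channel with error probability $p<1/4$, King's capacity formula [26] gives
$$P_c=1-h(2p/3),$$
where $h$ is the binary entropy. As $p$ increases to $1/4$, this tends to about $0.35$ bits per use. The information-theoretic private capacity tends to zero there, by continuity [27].

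## V. Discussion

### A. Removing the Erasure Channel

**Question 1.** Which channels with output dimension at least three have $P_c(\mathcal N)>0$ without assistance?

Theorem 9 gives a sufficient condition, and we have not shown that it is necessary. There is one other obstruction to consider. Suppose that $\mathcal N=\mathsf T\circ\mathcal D\circ\mathcal N^c$, where $\mathsf T$ is transposition, as in the conjugate degradability of [28]. Then Eve can apply $\mathcal D$ and run the complex conjugate of Bob's circuit, so $P_c(\mathcal N)=0$. A complete answer must account for such channels.

### B. Weakening the Assumption

**Question 2.** Can Assumption O be replaced by a standard post-quantum assumption?

Quantum-secure obfuscation is, to our knowledge, available only through candidate constructions. Here it is used only in the outer layer, against the classical variable $Z$ of Lemma 4. Suppose another scheme handles that classical source and is secure against quantum computers. Then it gives Theorem 7 and Corollary 10 directly, since Eve's state can be prepared from $Z$.

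### C. Conclusion

Under Assumption O, the no-cloning bound is the exact threshold for one-way secrecy against efficient adversaries in three settings: qubit receivers, depolarizing noise, and arbitrary noise with a 50% erasure channel. On the favourable side of that threshold, privacy costs no rate. The protocols run in polynomial time, but their use of obfuscation makes them impractical at present. The corresponding thresholds against unbounded adversaries are not settled by this work.
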